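# Noise makes bounded solutions almost periodic: Massera and Bohr–Neugebauer theorems for stochastic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An almost periodic ordinary differential equation can have bounded solutions and no almost periodic solution. We show that noise removes this obstruction. For every strong Feller Markov evolution with almost periodic coefficients, each solution that is tight on $\mathbb R$ is almost periodic in distribution. Each solution that is tight on $[0,\infty)$ converges in total variation to an almost periodic one. No dissipativity, separation, moment or irreducibility condition is needed. The same holds for $dX=b(t,X)\,dt+dL$ with a Lévy process $L$ that may have only finitely many jump sizes. For polynomial drifts, and in dimension one, we determine exactly which $L$ have this effect. For linear equations we give a necessary and sufficient condition that also covers anticipating solutions, which answers a question of Berger and Mohamed.

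## 1. Introduction

### 1.1 Previous results

A periodic linear differential equation with a bounded solution has a periodic solution (Massera [Ma]). For a constant matrix and almost periodic forcing, every solution bounded on $\mathbb R$ is almost periodic (Bohr–Neugebauer [BN]). The analogous statements fail for almost periodic coefficients. There are almost periodic $a,c:\mathbb R\to\mathbb R$ such that

$$r'=a(t)r+c(t) \tag{1}$$

has a solution bounded on $\mathbb R$ but no almost periodic solution [ZL, J, OT].

For periodic stochastic equations, boundedness in probability gives a solution that is periodic in law [Kh, Ch. 3]. In the almost periodic case, the existence theorems known to me all assume more.

- Morozan–Tudor [MT], Da Prato–Tudor [DT], Kamenskii–Mellah–Raynaud de Fitte [KMR] and Cheban–Liu [CL] assume an exponentially stable or dichotomic linear part that dominates the other terms.
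- Liu and Wang [LW] assume an $L^2$-bounded solution and a Favard or Amerio separation condition. Li, Liu and Wang [LLW] assume a Lyapunov function for pairs of solutions.
- Feng, Qu and Zhao [FQZ] assume a Lyapunov function and a Doeblin condition on one of its sublevel sets. They also obtain rates of convergence.
- Berger and Mohamed [BM] treat $dX=a(t)X\,dt+dL$ when $a$ has nonzero mean and the Lévy process $L$ has a logarithmic moment. They leave the case of zero mean open [BM, Remark 6.3].

For autonomous equations with general jump noise, Kulik [Ku] proves exponential ergodicity from a Lyapunov condition, an irreducibility condition and a nondegeneracy condition.

We show that tightness alone is enough for almost periodicity and for convergence.

### 1.2 Setting

Let $\Omega$ be a compact metrizable abelian group, with an invariant metric and a continuous homomorphism $\mathbb R\to\Omega$ with dense image. We write $\omega+t$ for the resulting flow. The image of each half-line is dense as well. The hull of an almost periodic function is such a group.

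Let $E$ be a complete separable metric space. An *almost periodic Markov evolution* is a family of Markov kernels $P^\omega_t$ on $E$, $t\ge0$, such that

$$P_0^\omega=I,\qquad P^\omega_{s+t}=P^\omega_sP^{\omega+s}_t,$$

and $(t,\omega,x)\mapsto P_t^\omega(x,\cdot)$ is weakly continuous. Then $(t,\omega,\rho)\mapsto\rho P^\omega_t$ is weakly continuous on finite measures.

An *orbit over $\omega$* is a family of finite nonnegative measures with $\mu_t=\mu_sP^{\omega+s}_{t-s}$ for $s\le t$. It is *forward* if indexed by $[0,\infty)$, *entire* if indexed by $\mathbb R$, and *tight* if $\{\mu_t\}$ is uniformly tight. A *law* is an orbit of mass one. For a stochastic differential equation, laws correspond to nonanticipating solutions, and tightness means boundedness in probability.

An entire law determines a Markov process $(X_t)_{t\in\mathbb R}$. We call the law *almost periodic* if, for all $t_1<\dots<t_n$, the distribution of $(X_{t+t_1},\dots,X_{t+t_n})$ is Bohr almost periodic in $t$ for the weak topology. This is the "almost periodic stationarity" of [BM]. It implies tightness.

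An evolution has **property (AP)** if the following hold over every $\omega$.

- **(AP1)** Every tight entire law is almost periodic.
- **(AP2)** For every tight forward law $\mu$ there is an almost periodic law $\pi$ with $\|\mu_t-\pi_t\|\to0$ as $t\to\infty$.

Here $\|\sigma\|=\sup_A|\sigma(A)|$. Under (AP), an almost periodic solution exists if and only if some solution is tight on a half-line.

### 1.3 New results

**Theorem A.** *If every $P_1^\omega$ is strong Feller, then (AP) holds.*

*Suppose also that every $P^\omega_1(x,\cdot)$ has full support and that one tight forward law exists. Then there is a continuous map $\omega\mapsto\pi^\omega$ such that $(\pi^{\omega+t})_t$ is the only tight entire law over $\omega$. Every forward law over $\omega$ converges to it in total variation.*

**Corollary.** *Let the coefficients of $dX=b(t,X)dt+\sigma(t,X)dW$ in $\mathbb R^d$ be continuous, and almost periodic in $t$ uniformly on compact sets. Assume that no equation in the hull explodes. Then (AP) holds in each of the following cases.*

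1. *For every equation in the hull, $\sigma\sigma^T$ is everywhere positive definite. The second part of Theorem A then applies too.*
2. *The coefficients are smooth, all their derivatives are almost periodic in the same sense, and every equation in the hull satisfies the parabolic Hörmander condition everywhere.*

Jump equations need not be strong Feller. Consider

$$dX_t=b(t,X_t)\,dt+dL_t \quad\text{in }\mathbb R^d. \tag{2}$$

We always assume that $b$ and $Db=D_xb$ are continuous, and almost periodic in $t$ uniformly on compact sets. We also assume that each equation in the hull, from each starting point, almost surely does not explode. A one-sided Lipschitz condition suffices for this.

Let $L$ have Gaussian covariance $Q$ and Lévy measure $\nu$. Put $H=\operatorname{ran}Q$, and let $S$ be the closed additive semigroup generated by $H\cup\operatorname{supp}\nu$. Then $S$ spans $\mathbb R^d$ exactly when no projection $\xi\cdot L$ with $\xi\ne0$ is deterministic. Call $L$ *non-lattice* if $S-S$ is dense in $\mathbb R^d$.

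**Theorem B.** *Equation (2) has property (AP) in each of the following cases:*

- *(i) $S$ has nonempty interior;*
- *(ii) $S$ spans $\mathbb R^d$, and $b$ is a polynomial in $x$ with almost periodic coefficients;*
- *(iii) $d=1$ and $L$ is not deterministic.*

*If moreover $L$ is non-lattice, which is automatic in (i), there is at most one tight entire law over each $\omega$. When it exists, it has the form $(\pi^{\omega+t})_t$ with $\omega\mapsto\pi^\omega$ continuous.*

Case (i) includes all genuinely $d$-dimensional stable processes and all $\nu$ with a nonzero absolutely continuous part. It also includes all symmetric non-lattice $L$, even those with finitely many jump sizes. No nondegeneracy is assumed of the drift: we prove that tightness forces it. To my knowledge, the uniqueness assertion is new in this generality even for invariant measures of autonomous equations.

The next result allows anticipating solutions, as [BM] does. Let $A$ and $f$ be almost periodic. A *pathwise solution* of

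$$dX_t=(A(t)X_t+f(t))\,dt+dL_t \tag{3}$$

is any càdlàg process that almost surely satisfies the integral equation. It may depend on the two-sided process $L$ in any way.

**Theorem C.** *If $S$ spans $\mathbb R^d$, the following are equivalent.*

- *(a) Equation (3) has a pathwise solution that is bounded in probability on $[0,\infty)$.*
- *(b) It has a pathwise solution with almost periodic finite-dimensional distributions.*
- *(c) The equation $x'=A(t)x$ has an exponential dichotomy, and $\int_{|z|>1}\log|z|\,\nu(dz)<\infty$.*

*In that case exactly one pathwise solution is bounded in probability on $\mathbb R$.*

For $d=1$, a dichotomy exists exactly when $A$ has nonzero mean. This answers the question in [BM]: if the mean is zero and $L$ is not deterministic, no solution is even bounded in probability.

**Theorem D (sharpness).** *In each of the following cases there is a drift for which (2) has a tight forward law but no almost periodic law.*

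- *(a) $S$ does not span $\mathbb R^d$. The drift can be taken polynomial.*
- *(b) $d\ge3$ and $L$ is the continuous-time simple random walk on $\mathbb Z^d$. The drift can be taken bounded, with all $x$-derivatives bounded.*

Thus (AP) holds for all nonexplosive polynomial drifts **if and only if** $S$ spans $\mathbb R^d$. For general smooth drifts, spanning is not enough.

We do not classify all noises for non-polynomial drifts when $d\ge2$, and we claim no rates of convergence.

## 2. A general theorem

An open set $U\times V\subset\Omega\times E$ is a *box* if there are $\eta>0$, $t_0\ge 0$ and a function $0\le\delta(t)\to0$ such that

$$|P^\omega_tf(y)-P_t^\omega f(y')|\le1-\eta+\delta(t)\operatorname{Lip}f$$

for all $t\ge t_0$, $\omega\in U$, $y,y'\in V$ and Lipschitz $f:E\to[0,1]$. The box is *exact* if one can take $\delta\equiv0$. An orbit $\mu$ over $\omega$ *meets* the box at time $t$ if $\omega+t\in U$ and $\mu_t(V)>0$.

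Let $\mathcal T_\omega$ be the cone of tight entire orbits over $\omega$. A law $\mu\in\mathcal T_\omega$ is *extremal* if every orbit $\lambda\le\mu$ is a multiple of $\mu$.

**Theorem 2.1.** *Suppose that, for some $\omega_*$, every law in $\mathcal T_{\omega_*}$ meets a box at time $0$.*

- *(a) Property (AP1) holds. Every tight entire law is a countable convex combination of extremal laws. At each time, the supports of two distinct extremal laws over the same $\omega$ have no common interior point.*
- *(b) If a tight forward law exists over some $\omega$, then an almost periodic law exists over every $\omega$. If one $\mathcal T_\omega$ contains exactly one law, then all do, and this law is $(\pi^{\omega+t})_t$ with $\omega\mapsto\pi^\omega$ continuous.*
- *(c) If the hypothesis holds with exact boxes, then (AP2) holds.*

Parts (a) and (b) apply, for example, under the asymptotic strong Feller estimate of Hairer and Mattingly [HM],

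$$|P_t^\omega f(x)-P^\omega_tf(y)|\le C\,d(x,y)\big(\|f\|_\infty+\delta(t)\operatorname{Lip}f\big),\qquad\delta(t)\to0,$$

assumed locally in $x,y$ and uniformly in $\omega$ and $t\ge1$. Every point then lies in a box.

The proof uses Ellis's idempotent argument [E] and Amerio's separation argument [A]. It also adapts the classical idea that smoothing separates the supports of ergodic measures (see [HM]).

*Proof.* For (c), read "exact box" for "box" throughout. Let $\mathcal C$ be the union of all boxes and $\mathcal C_\omega$ its section at $\omega$. Countably many boxes cover $\mathcal C$.

Let $U\times V$ be a box and $\omega\in U$. Let $\alpha,\beta$ be finite measures with $\alpha(V),\beta(V)\ge c>0$. Splitting off from each a part of mass $c$ carried by $V$ gives, for $t\ge t_0$ and $f$ as above,

$$\langle(\alpha-\beta)P^\omega_t,f\rangle\le\alpha(E)-c\eta+c\,\delta(t)\operatorname{Lip}f. \tag{4}$$

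Let $\mathcal U_\pm$ be the sets of ultrafilters on $\mathbb R$ that converge to $\pm\infty$. They are compact Hausdorff semigroups under

$$\lim_{s\to p+q}F(s)=\lim_{s\to p}\ \lim_{r\to q}F(s+r),$$

and $p\mapsto p+q$ is continuous. By the Ellis–Numakura lemma, every nonempty closed subsemigroup contains an idempotent [HS, Ch. 2 and 4]. Write $\omega+p=\lim_{s\to p}(\omega+s)$. Since $\Omega$ is a group, $\omega+u=\omega$ for every idempotent $u$.

For $\mu\in\mathcal T_\omega$ define the weak limit

$$(T_p\mu)_t=\lim_{s\to p}\mu_{t+s}.$$

It exists by Prokhorov's theorem, and $T_p\mu\in\mathcal T_{\omega+p}$ by continuity of the evolution. The maps $T_p$ preserve masses and nonnegative linear combinations, and $T_pT_q=T_{p+q}$. For $p\in\mathcal U_+$ the same definition applies to tight forward orbits.

**Step 1. For every tight orbit $\mu$ over $\omega$, the measure $\mu_t$ is carried by $\mathcal C_{\omega+t}$.**

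Suppose $U\times V$ is a box, $\omega+s\in U$ and $P_s^\omega(x,V)>c>0$. These conditions are open in $(\omega,x)$, so (4) shows that $(\omega,x)$ lies in a box. Hence the complement of $\mathcal C$ is absorbing.

If the claim fails at time $t$, restrict $\mu_t$ to the complement of $\mathcal C_{\omega+t}$ and evolve it. This gives a nonzero tight forward orbit $\lambda$ over $\omega+t$ that never meets a box. Choose $p\in\mathcal U_+$ with $\omega+t+p=\omega_*$. By hypothesis $T_p\lambda$ meets a box at time $0$. Since boxes are open, $\lambda$ meets that box at some time, a contradiction.

**Step 2. Limits of positive and negative parts.**

Let $\mu,\lambda$ be tight orbits over $\omega$. Put $\sigma=\mu-\lambda$ and $m(t)=\sigma_t^+(E)$. For $s\le t$ we have $\sigma_t^+\le\sigma_s^+P^{\omega+s}_{t-s}$, and the difference has mass $m(s)-m(t)$. So $m$ is bounded and nonincreasing, and this difference tends to zero as $s,t\to\pm\infty$ together. The same holds for $\sigma^-$. Also $\sigma^+\le\mu$ and $\sigma^-\le\lambda$. Hence

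$$\alpha_t=\lim_{s\to p}\sigma^+_{t+s},\qquad\beta_t=\lim_{s\to p}\sigma^-_{t+s}$$

define elements of $\mathcal T_{\omega+p}$, and

$$T_p\mu-T_p\lambda=\alpha-\beta,\qquad \alpha_t(E)=m(\pm\infty)\quad\text{for }p\in\mathcal U_\pm. \tag{5}$$

*Claim: if $\mu,\lambda$ are entire and $p\in\mathcal U_-$, then $\alpha$ and $\beta$ never meet the same box at the same time.*

Otherwise there are a box $U\times V$, a constant $c>0$ and times $s_n\to-\infty$ with $\omega+s_n\in U$ and $\sigma_{s_n}^\pm(V)\ge c$. Fix $r$ and a Lipschitz $f:E\to[0,1]$. Apply (4) between the times $s_n$ and $r$, and let $n\to\infty$. This gives

$$\langle\sigma_r,f\rangle\le m(-\infty)-c\eta.$$

The supremum of the left side over $f$ is $m(r)$. Letting $r\to-\infty$ gives a contradiction, which proves the claim.

By the claim and Step 1, $\alpha_t\perp\beta_t$ for all $t$.

**Step 3. For $p\in\mathcal U_-$, the map $T_p:\mathcal T_\omega\to\mathcal T_{\omega+p}$ is a bijection.**

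Suppose $T_p\mu=T_p\lambda$. Then $\alpha=\beta$ in (5), and mutual singularity forces $\alpha=0$. Thus $m\equiv0$, that is, $\mu\le\lambda$. By symmetry $\mu=\lambda$. So $T_p$ is injective.

For an idempotent $u\in\mathcal U_-$, the identity $T_uT_u=T_u$ now gives

$$T_u=\mathrm{id}. \tag{6}$$

The closed subsemigroup $\mathcal U_-+p$ contains an idempotent $q+p$, so $T_qT_p=\mathrm{id}$. Since $T_q$ is also injective, $T_p$ is bijective. Being an isomorphism of cones that preserves mass, it preserves extremal laws.

Taking $p=u$ in Step 2 and using (6), we see that $\alpha_t-\beta_t$ is the Jordan decomposition of $\mu_t-\lambda_t$. Therefore:

> (∗) If $\mu,\lambda\in\mathcal T_\omega$, then $(\mu-\lambda)^+$ and $(\mu-\lambda)^-$ belong to $\mathcal T_\omega$ and never meet the same box at the same time.

In particular, $\mathcal T_\omega$ is closed under pointwise minima.

**Step 4. Decomposition into extremal laws.**

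If $\mu\ne\lambda$ are extremal laws, then $(\mu-\lambda)^+$ and $(\mu-\lambda)^-$ are nonzero multiples of $\mu$ and $\lambda$. By (∗), $\mu$ and $\lambda$ never meet the same box at the same time. By Step 1 they are mutually singular at all times. A nonempty open set inside both supports at time $t$ would have positive $\mu_t$-measure, so it would contain a point of $\mathcal C_{\omega+t}$. Both laws would meet a box around that point, so there is no such set.

Next we show that every nonzero $\mu\in\mathcal T_\omega$ dominates a positive multiple of an extremal law. Choose a box $U\times V$ that $\mu$ meets at time $0$. Consider the orbits $\lambda\le\mu$ with $\lambda_0=\mu_0$ on $V$. This class is closed under minima and decreasing limits, so it contains an orbit $\lambda$ of least mass.

Any orbit $\rho\le\lambda$ with $\rho_0(V)=0$ vanishes, because $\lambda-\rho$ belongs to the class. For an arbitrary orbit $\rho\le\lambda$, put $c=\rho_0(V)/\lambda_0(V)$. The two orbits $(\rho-c\lambda)^\pm$ are dominated by $\lambda$ and give $V$ the same mass at time $0$. By (∗) this mass is zero, so both orbits vanish. Thus $\rho=c\lambda$, and $\lambda$ is a multiple of an extremal law.

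Each extremal law over $\omega$ meets, at time $0$, one of countably many boxes, and distinct ones cannot share a box. So they form a countable family $(\mu^i)$. Given $\mu\in\mathcal T_\omega$, let $c_i$ be maximal with $c_i\mu^i\le\mu$. By mutual singularity, $\sum c_i\mu^i\le\mu$. The remainder dominates no positive multiple of an extremal law, so it is zero.

**Step 5. Almost periodicity.**

Let $\mu$ be extremal, and let $d_w$ be the bounded-Lipschitz metric. The set

$$K=\{(\omega+p,(T_p\mu)_0):p\in\mathcal U_-\}$$

is the compact set of limit points of $(\omega+s,\mu_s)$ as $s\to-\infty$. By (6) it contains every $(\omega+t,\mu_t)$. By Step 3 its points are time-zero values of extremal laws.

There is $\varepsilon_0>0$ such that distinct points $(\omega',\rho),(\omega',\rho')$ of $K$ satisfy $d_w(\rho,\rho')\ge\varepsilon_0$. Otherwise a sequence of such pairs would converge to a single point of $K$. The corresponding law meets a box at time $0$. Eventually both members of the pair would meet that box, contrary to Step 4.

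Fix $0<\varepsilon<\varepsilon_0$. By compactness there is $\kappa>0$ such that points $(\omega_1,\rho_1),(\omega_2,\rho_2)\in K$ with $d(\omega_1,\omega_2)<\kappa$ never satisfy $d_w(\rho_1,\rho_2)=\varepsilon$.

Suppose $d(\omega+s,\omega+s')<\kappa$ and $d_w(\mu_s,\mu_{s'})<\varepsilon$. The metric on $\Omega$ is invariant, so the continuous function $t\mapsto d_w(\mu_{s+t},\mu_{s'+t})$ never equals $\varepsilon$. Hence it stays below $\varepsilon$. Since $K$ is totally bounded, the translates of $t\mapsto\mu_t$ are totally bounded in the uniform metric. By Bochner's criterion, $t\mapsto\mu_t$ is almost periodic.

For a general tight entire law, the series of Step 4 converges uniformly in $t$, so $t\mapsto\mu_t$ is again almost periodic. The distribution of $(X_{t+t_1},\dots,X_{t+t_n})$ is a continuous function of $(\omega+t+t_1,\mu_{t+t_1})$, and so it is almost periodic too. This proves (a).

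For (b), applying $T_p$ with $p\in\mathcal U_+$ to a tight forward law gives a law in any prescribed $\mathcal T_{\omega'}$. Uniqueness passes from one $\omega$ to all by Step 3. In that case $K$ is a compact graph over $\Omega$, hence the graph of a continuous map.

**Step 6. Convergence.**

Assume the boxes are exact. Let $\mu$ be a tight forward law over $\omega$, let $u\in\mathcal U_+$ be idempotent, and put $\pi=T_u\mu\in\mathcal T_\omega$. Apply (5) to $\sigma=\mu-\pi$ with $p=u$. Since $T_u\mu=T_u\pi$, we have $\alpha=\beta$.

If $m(+\infty)>0$, then $\alpha=\beta$ meets an exact box by Step 1. By (4), there are $c,\eta>0$ and $t_0$ such that $m(s+t_0)\le m(s)-c\eta$ for arbitrarily large $s$. This is impossible because $m$ converges. Hence $\|\mu_t-\pi_t\|=m(t)\to0$. ∎

## 3. Proof of Theorem A and its corollary

Call $x$ a *Doeblin point for $\omega$* if there are a neighbourhood $V$ of $x$ and a time $T$ with

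$$\sup_{y,y'\in V}\|P_T^\omega(y,\cdot)-P_T^\omega(y',\cdot)\|<1.$$

No uniformity in $\omega$ is required.

**Lemma 3.1.** *Suppose that for every $\omega$ and every law $\mu\in\mathcal T_\omega$, the support of $\mu_0$ contains a Doeblin point for $\omega$. Then the hypothesis of Theorem 2.1 holds with exact boxes.*

*Proof.* The displayed supremum is nonincreasing in $T$ and lower semicontinuous in $\omega$. Take $V$ in a countable base and $T,k\in\mathbb N$. Let $F_{V,T,k}$ be the closed set of $\omega$ for which the supremum is at most $1-1/k$.

By Baire's theorem, some $\omega_*$ lies on the boundary of none of these sets. If $x$ is a Doeblin point for $\omega_*$, then $(\omega_*,x)$ lies in some set $(\operatorname{int}F_{V,T,k})\times V$, and this set is an exact box. ∎

*Proof of Theorem A.* The product of two strong Feller kernels is continuous in total variation as a function of the starting point [DM, Ch. IX]. So every point is a Doeblin point, and (AP) follows.

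Under the additional assumptions, every entire law has full support. By Theorem 2.1 there is exactly one law $\pi$ in $\mathcal T_\omega$, and it has the stated form.

It remains to show that every forward law $\mu$ is tight. If $\pi_1(A)=0$, the continuous function $P_1^\omega(\cdot,A)$ vanishes $\pi_0$-almost everywhere, hence everywhere. So $\mu_1\ll\pi_1$. Given $\varepsilon>0$, choose $n$ such that $(\mu_1-n\pi_1)^+$ has mass below $\varepsilon$. Then $\mu_t(A)\le n\pi_t(A)+\varepsilon$ for all $t\ge1$ and all Borel sets $A$. Thus $\mu$ is tight. ∎

*Proof of the corollary.* In both cases the martingale problems are well posed, and their solutions depend weakly continuously on the starting point and the coefficients [SV, Ch. 10–11]. In case 1 the kernels are strong Feller and have full support [SV].

In case 2, let $f$ be bounded and continuous. Then $(s,x)\mapsto P_{1-s}^{\omega+s}f(x)$ is a continuous distributional solution of the backward equation on $s<1$. It is smooth by Hörmander's theorem [Hö]. The closed graph theorem bounds its gradient locally by $C\|f\|_\infty$, which gives the strong Feller property. ∎

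## 4. Proof of Theorem B

Take $L$ two-sided. For each noise path, $Y=X-L$ solves the ordinary differential equation $Y'=b(s,Y+L_s)$. Write $X_s=X_s^{t,x}$ for the solution started at $(t,x)$. Its Jacobian $J_s=D_xX_s$ solves

$$J_s'=Db(s,X_s)J_s,\qquad J_t=I.$$

Suppose $L$ is continuous at $t$ and the solution exists up to time $s>t$. Then so do the solutions with nearby $(\omega,t,x)$, and $X_s$, $X_{s-}$ and $J_s$ are continuous in these data at the given point. Since $L$ has no fixed jump times, (2) defines an almost periodic Markov evolution.

All equations in the hull satisfy the hypotheses of Theorem B. Fix one and call its drift $b$. As in [Ku], consider the random subspace

$$\mathcal V^{t,x}_T=\operatorname{span}\Big\{J_s^{-1}\big(b(s,X_s)-b(s,X_{s-})\big),\ \ J_s^{-1}h\ :\ t<s<T,\ h\in H\Big\}.$$

It records the effect of moving jump times and perturbing the Gaussian part. We study the deterministic subspace

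$$N(t,x)=\{\xi\in\mathbb R^d:\ \xi\perp\mathcal V_\infty^{t,x}\text{ almost surely}\}.$$

The main step is to show that tightness forces $N=\{0\}$.

### 4.1 Invariance properties

Fix $\varepsilon>0$. For all small $\delta>0$, each of the following events has positive probability.

- For $z\in\operatorname{supp}\nu\setminus\{0\}$: there is $\tau\in(0,\delta)$ with $\sup_{s\le\delta}|L_s-z1_{s\ge\tau}|<\varepsilon$.
- For $h\in H$: $\sup_{s\le\delta}|L_s-sh/\delta|<\varepsilon$.

To see this, split off the jumps in a small ball around $z$, or the Brownian part. The remainder is independent of the part split off, and is uniformly small on $[0,\delta]$ with probability tending to one.

We call these events, shifted to an interval $[t,t+\delta]$, the *short moves* by $z$ and by $h$. On a short move, for $s\in[t,t+\delta]$ and uniformly for bounded $x$,

$$X_s=x+L_s-L_t+O(\delta),\qquad J_s=I+O(\delta). \tag{7}$$

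Use short moves on $[t-\delta,t]$ together with the weak continuity of $s\mapsto\mu_s$. This shows that every entire law satisfies

$$\operatorname{supp}\mu_t+S\subset\operatorname{supp}\mu_t. \tag{8}$$

**Lemma 4.1.**

- *(a) The set $\{(t,x,\xi):\xi\in N(t,x)\}$ is closed.*
- *(b) Let $\xi\in N(t,x)$ and $\xi_s=(J_s^{-1})^T\xi$, so that $\xi_s'=-Db(s,X_s)^T\xi_s$. Almost surely, $\xi_s\in N(s,X_s)$ for all $s\ge t$.*
- *(c) If $\xi\in N(t,x)$ and $\gamma\in S$, then $\xi\in N(t,x+\gamma)$ and $\xi\cdot b(t,x+\gamma)=\xi\cdot b(t,x)$.*

*Proof.* Part (a) follows from the pathwise continuous dependence stated above.

For (b), note that $\mathcal V_\infty^{t,x}\supset J_s^{-1}\mathcal V_\infty^{s,X_s}$, and that the increments of $L$ after $s$ are independent of $(X_s,J_s)$. This gives the claim for rational $s$. Part (a) and right continuity give it for all $s$.

For (c), the set of $\gamma$ for which the assertion holds for all $x$ and all $\xi\in N(t,x)$ is a semigroup, and it is closed by (a). So we may take $\gamma\in H\cup\operatorname{supp}\nu$.

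Apply (b) at time $t+\delta$ on a short move by $\gamma$, and let $\varepsilon,\delta\to0$. By (7) and (a), $\xi\in N(t,x+\gamma)$.

If $\gamma\in\operatorname{supp}\nu\setminus\{0\}$, then almost surely on the short move

$$\xi\cdot J_\tau^{-1}\big(b(\tau,X_\tau)-b(\tau,X_{\tau-})\big)=0.$$

In the limit this gives $\xi\cdot b(t,x+\gamma)=\xi\cdot b(t,x)$.

If $\gamma\in H$, differentiate $\xi\cdot J_s^{-1}\gamma=0$ at $s=t$ to get $\xi\cdot Db(t,x)\gamma=0$. The same holds at each point $x+r\gamma$, because $\xi\in N(t,x+r\gamma)$. Integrate over $r\in[0,1]$. ∎

### 4.2 Tightness forces nondegeneracy

Call $(t,x)$ *escaping* if there is $\xi\ne0$ such that $\xi\cdot(X_s^{t,x}-L_s+L_t)$ is almost surely constant for each $s\ge t$.

Since $S$ spans, $\xi\cdot L$ is not deterministic. By the Kolmogorov–Rogozin inequality, $\sup_a\mathbb P(|\xi\cdot L_s-a|\le R)\to0$ as $s\to\infty$, for every $R$. So from an escaping point, the probability of being in any given compact set tends to zero. By dominated convergence:

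$$\text{if }\mu\text{ is tight, then }(t,x)\text{ is not escaping for }\mu_t\text{-almost every }x. \tag{9}$$

**Proposition 4.2.** *Assume (i), (ii) or (iii), and let $\mu$ be a tight entire law. For every $t$, we have $N(t,x)=\{0\}$ for $\mu_t$-almost every $x$.*

*Proof in case (i).* Let $k=\max_{t,x}\dim N(t,x)$, attained at $(t_0,x_0)$, and suppose $k\ge1$. Put

$$D_t=\{x:\dim N(t,x)=k\}.$$

By Lemma 4.1, $D_t$ is closed, $D_t+S\subset D_t$, and a solution started in $D_t$ almost surely lies in $D_s$ for all $s\ge t$.

The group $S-S$ has interior, so it equals $\mathbb R^d$. Thus for $x,x'\in D_t$ there is a point $y\in(x+S)\cap(x'+S)$. By Lemma 4.1(c) and the maximality of $k$,

$$N(t,x)=N(t,y)=N(t,x')=:N_t.$$

The same lemma shows that $\xi\cdot b(t,\cdot)$ is constant on $D_t$ for every $\xi\in N_t$. In particular $Db(t,\cdot)^T\xi=0$ on $\operatorname{int}D_t$.

Start the process at $(t_0,x)$ with $x\in\operatorname{int}D_{t_0}$. Almost surely, for all $s\ge t_0$, the map $y\mapsto X_s^{t_0,y}$ is a local diffeomorphism near $x$ and sends the rational points near $x$ into the closed set $D_s$. Hence $X_s\in\operatorname{int}D_s$.

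Take $0\ne\xi\in N_{t_0}$. By Lemma 4.1(b), $\xi_s\in N_s$, and so $\xi_s'=-Db(s,X_s)^T\xi_s=0$. Thus $\xi\in N_s$ for all $s\ge t_0$. It follows that $\xi\cdot b(s,X_s)$ equals the constant value of $\xi\cdot b(s,\cdot)$ on $D_s$, which is deterministic. So $(t_0,x)$ is escaping for every $x\in\operatorname{int}D_{t_0}$.

Finally, $\operatorname{int}D_{t_0}\supset x_0+\operatorname{int}S$. Since $\operatorname{int}S+S\subset\operatorname{int}S$, we have $\operatorname{int}S-S=\mathbb R^d$. So $\operatorname{int}D_{t_0}$ meets every translate of $S$, and by (8) it meets $\operatorname{supp}\mu_{t_0}$. It therefore has positive $\mu_{t_0}$-measure, contradicting (9).

*Proof in case (ii).* Let $0\ne\xi\in N(t,x)$. By Lemma 4.1, the polynomial $\xi_s\cdot b(s,\cdot)$ is constant on $X_s+S$. The semigroup $S$ contains $\mathbb Nz_1+\dots+\mathbb Nz_d$ for some basis $(z_i)$, so this polynomial is constant on $\mathbb R^d$.

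Hence $\xi_s'=0$ and $\xi\cdot b(s,X_s)=\xi\cdot b(s,0)$. So $(t,x)$ is escaping, and (9) applies.

*Proof in case (iii).* By case (i) we may assume that $S$ has empty interior. Then $Q=0$ and $\operatorname{supp}\nu$ does not accumulate at $0$, since otherwise $S$ would contain a half-line. So $L_s=\kappa s+Z_s$ with $Z$ compound Poisson.

Suppose $N(t,x)=\mathbb R$, and let $y$ solve $y'=b(s,y)+\kappa$ with $y(t)=x$. With positive probability there is no jump in $[t,s]$. Hence $y$ exists for all $s\ge t$, and $N(s,y(s))=\mathbb R$ by Lemma 4.1(b).

By Lemma 4.1(c), $b(s,y(s)+\gamma)=b(s,y(s))$ for all $\gamma\in S$. Therefore $X_s=y(s)+Z_s-Z_t$. So $(t,x)$ is escaping, and (9) applies. ∎

### 4.3 From nondegeneracy to a Doeblin point

Differentiation with respect to jump times is a known technique [NS, Ku]. We give a direct proof of the version we need.

**Lemma 4.3.** *If $\mathbb P(\mathcal V_T^{0,x}=\mathbb R^d)>0$, there are a neighbourhood $V$ of $x$, an open ball $B$ and $c>0$ such that $P_T^\omega(y,\cdot)\ge c\operatorname{Leb}|_B$ for all $y\in V$.*

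*Proof.* **Choice of coordinates.** On $[0,T]$, write the Gaussian part by the Lévy–Ciesielski expansion as $\sum_j\zeta_jg_j$. The $\zeta_j$ are independent standard normal variables, the $g_j$ are Lipschitz with $g_j(0)=0$, and the $g_j'$ span a dense subspace of $L^2([0,T];H)$. The vectors $\int_0^TJ_s^{-1}g_j'(s)ds$ then span the same space as the sets $J_s^{-1}H$, $0<s<T$.

Condition on there being exactly $n$ jumps larger than $1/k$ in $[0,T]$. Listed in random order, their times $\tau_1,\dots,\tau_n$ are independent and uniform, and independent of the remaining data. Put $\beta_i=b(\tau_i,X_{\tau_i})-b(\tau_i,X_{\tau_i-})$.

By countable additivity, we can fix $k,n$ and index sets $I,I'$ with $|I|+|I'|=d$ such that

$$-J_{\tau_i}^{-1}\beta_i\quad(i\in I),\qquad\int_0^TJ_s^{-1}g_j'(s)\,ds\quad(j\in I') \tag{10}$$

form a basis with positive probability.

Let $\theta=((\tau_i)_{i\in I},(\zeta_j)_{j\in I'})$, and let $w$ denote the remaining noise data. Then $\theta$ is independent of $w$ and has a positive continuous density on $(0,T)^I\times\mathbb R^{I'}$.

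For a set of $w$ of positive probability there is a value $\theta_0$ with three properties:

- the solution from $x$ exists on $[0,T]$;
- the vectors (10) form a basis;
- no $\tau_i$ coincides with another jump time.

Fix such $w$ and $\theta_0$. Let $F(y,\theta)$ be the value at time $T$ of the solution from $y$ driven by the corresponding path $L^\theta$.

**Regularity of $F$.** Near $\theta_0$ the paths $L^\theta$ are uniformly bounded and depend Lipschitz continuously on $\theta$ in $L^1[0,T]$. The endpoint $L^\theta_T$ is affine in $\theta$. By Gronwall's inequality for $X-L$, the map $F$ is defined and Lipschitz near $(x,\theta_0)$, say with constant $\Lambda$.

Let $\theta=\theta_0+\Delta$ and $g=\sum_{j\in I'}\Delta_jg_j$. For the solutions $X^\theta$ and $X=X^{\theta_0}$ from $x$, put

$$Z=(X^\theta-L^\theta)-(X-L^{\theta_0})+g.$$

Then $Z$ is absolutely continuous, $Z_0=0$, and $Z=O(|\Delta|)$.

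Outside the intervals between $\tau_i$ and $\tau_i+\Delta_i$, $i\in I$, we have $Z=X^\theta-X$ and

$$Z'=Db(s,X_s)Z+g'+o(|\Delta|).$$

On the $i$-th interval, $Z'=-\operatorname{sgn}(\Delta_i)\beta_i+o(1)$. By variation of constants, $F(x,\cdot)$ is differentiable at $\theta_0$, and the columns of its derivative $M$ are $J_T$ times the vectors (10). So $M$ is invertible.

**Lower bound.** Choose $r>0$ small and then a small neighbourhood $V$ of $x$, so that

$$\big|M^{-1}(F(y,\theta)-F(x,\theta_0))-(\theta-\theta_0)\big|\le r/2\qquad(y\in V,\ |\theta-\theta_0|\le r).$$

By Brouwer's theorem, the image of this closed ball under $F(y,\cdot)$ contains $F(x,\theta_0)+M\,B(0,r/2)$. It therefore contains a ball $B$ that does not depend on $y\in V$. By the Lipschitz bound, for every Borel set $A\subset B$,

$$\operatorname{Leb}\{\theta:|\theta-\theta_0|\le r,\ F(y,\theta)\in A\}\ge\Lambda^{-d}\operatorname{Leb}(A).$$

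So, given $w$, the distribution of the endpoint dominates $c\operatorname{Leb}|_B$ for all $y\in V$ and some $c>0$. The triple $(V,B,c)$ can be chosen from a fixed countable family. One triple therefore works for a set of $w$ of positive outer probability. Integrating over $w$ finishes the proof. ∎

### 4.4 End of the proof

Let $\mu$ be a tight entire law. By Proposition 4.2 there is $x\in\operatorname{supp}\mu_0$ such that, almost surely, $N(n,X_n^{0,x})=\{0\}$ for all $n\in\mathbb N$. Write $\mathcal V_n=\mathcal V_n^{0,x}$. Let $m$ be the largest integer such that $\mathbb P(\dim\mathcal V_n=m)>0$ for some $n$, and fix such an $n$.

On the event $\{\dim\mathcal V_n=m\}$, maximality gives $\mathcal V_\infty=\mathcal V_n$ almost surely. Thus $\mathcal V_\infty^{n,X_n}\subset J_n\mathcal V_n$. The space $J_n\mathcal V_n$ is determined by the noise up to time $n$. By independence of increments, $N(n,X_n)\supset(J_n\mathcal V_n)^\perp$ almost surely on this event. Hence $m=d$.

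Lemma 4.3 now applies for all large $T$, so $x$ is a Doeblin point. Lemma 3.1 and Theorem 2.1 give (AP).

For uniqueness, let $\mu$ and $\lambda$ be extremal laws. By Lemma 4.3, for large $T$ the supports of $\mu_T$ and $\lambda_T$ contain open balls $B$ and $B'$. By (8) they contain the open sets $B+S$ and $B'+S$. If $S-S$ is dense, these sets intersect. Theorem 2.1(a) gives $\mu=\lambda$, and Theorem 2.1(b) completes the proof. ∎

## 5. Proof of Theorem C

Let $\Phi(t,u)$ be the evolution matrix of $x'=A(t)x$, and put $\ell=1+\sup_t|A(t)|$. An exponential dichotomy is a family of projections with $\Phi(t,u)\Pi(u)=\Pi(t)\Phi(t,u)$ such that

$$G(t,u)=\begin{cases}\Phi(t,u)\Pi(u),&u\le t,\\-\Phi(t,u)(I-\Pi(u)),&u>t,\end{cases}$$

satisfies $|G(t,u)|\le Ce^{-\alpha|t-u|}$ for some $\alpha>0$. An equation has a dichotomy if and only if its adjoint does.

We use the theorem of Sacker and Sell [SS]. An almost periodic linear equation has an exponential dichotomy if and only if no equation in its hull has a nonzero solution bounded on $\mathbb R$. In that case the dichotomy is uniform over the hull, and the projections are continuous in $\omega$.

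The implication (b)⇒(a) is immediate.

**An estimate.** Put

$$\psi(v)=-\log|\mathbb Ee^{iv\cdot L_1}|,\qquad q(v)=v\cdot Qv+\int\min(1,(v\cdot z)^2)\,\nu(dz).$$

Since $S$ spans, the continuous function $q$ is positive on the unit sphere. Also $q(rv)\ge\min(1,r^2)q(v)$. Hence $q(v)\ge c\min(1,|v|^2)$.

Consider a family of integrals $\int y(u)\cdot dL_u$ with deterministic integrands, and suppose it is tight after subtracting constants. The moduli of the characteristic functions then exceed $e^{-1}$ on a common interval $[0,\theta_0]$. That is, $\int\psi(\theta y(u))du\le1$ for $0\le\theta\le\theta_0$. Average over $\theta$ and use $1-\frac{\sin r}{r}\ge c\min(1,r^2)$. This gives, uniformly over the family,

$$\int q(y(u))\,du\le C. \tag{11}$$

**(a) implies the dichotomy.** Let $y'=-A^Ty$ and $0\le s<t$, with $|y(s)|,|y(t)|\le1$. Pathwise integration by parts gives

$$\int_s^ty\cdot dL+\int_s^ty\cdot f\,du=y(t)\cdot X_t-y(s)\cdot X_s.$$

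The right sides form a tight family, however $X$ depends on $L$. By (11), $\int_s^t\min(1,|y|^2)\,du\le C_1$.

So $|y|>1$ only on a subset of $[s,t]$ of measure at most $C_1$. Since $|y'|\le\ell|y|$, it follows that $|y|\le e^{\ell C_1}$ on $[s,t]$. By homogeneity, every solution of the adjoint equation satisfies

$$\int_s^t|y|^2\,du\le C_2\max(|y(s)|^2,|y(t)|^2). \tag{12}$$

Every element of the hull is a limit of translates $A(\cdot+t_n)$ with $t_n\to+\infty$. So (12) holds for every adjoint equation in the hull and all real $s<t$.

A bounded solution is then in $L^2(\mathbb R)$, so it tends to zero along sequences $s_n\to-\infty$ and $t_n\to\infty$. By (12) it vanishes. The Sacker–Sell theorem gives the dichotomy.

**(a) implies the logarithmic moment.** For $0\le t<T$, variation of constants gives

$$\int_0^TG(t,u)\,(f(u)du+dL_u)=X_t-G(t,0)X_0+G(t,T)X_T.$$

The right sides are tight. Applying (11) to each coordinate yields

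$$\int_0^T\!\!\int\min(1,|G(t,u)z|^2)\,\nu(dz)\,du\le C.$$

For fixed $u$ and $z$, one of $\Pi(u)z$ and $(I-\Pi(u))z$ has length at least $|z|/2$. So $|G(t,u)z|\ge\frac12e^{-\ell|t-u|}|z|$ holds either for all $t>u$ or for all $t<u$. Integrate the last display over $t\in[0,T]$ and keep only $u\in[T/3,2T/3]$. This gives

$$\int\min\Big(\frac T3,\ \frac1\ell\log^+\frac{|z|}2\Big)\nu(dz)\le3C.$$

Letting $T\to\infty$ proves the moment condition.

**(c) implies (b).** For $\omega$ in the hull of $(A,f)$, put

$$X_t^\omega=\int_{\mathbb R}G^\omega(t,u)\,(f^\omega(u)du+dL_u).$$

For $u\ne t$ we have $\partial_uG(t,u)=-G(t,u)A(u)$. By integration by parts, the contribution of $(t+k,t+k+1]$ is continuous in $\omega$ and at most $Ce^{-\alpha|k|}(1+M_k)$, where

$$M_k=\sup_{0\le u\le1}|L_{t+k+u}-L_{t+k}|.$$

The $M_k$ are identically distributed, and $\mathbb E\log^+M_k<\infty$ [Sa, §25]. By Borel–Cantelli, the series over $k\in\mathbb Z$ converges almost surely, uniformly in $\omega$.

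The process $X^\omega$ satisfies the variation of constants formula, so it has a version that is a pathwise solution. The distribution of $(X^\omega_{t_i})_{i\le n}$ is continuous in $\omega$. Moreover $(X^\omega_{t+t_i})_i$ has the same distribution as $(X^{\omega+t}_{t_i})_i$. This proves (b).

**Uniqueness.** Two solutions differ by $\Phi(t,0)Z$ for a random vector $Z$. If this difference is bounded in probability on $\mathbb R$, the dichotomy gives $\Pi(0)Z=0$ on letting $t\to-\infty$, and $(I-\Pi(0))Z=0$ on letting $t\to+\infty$. ∎

## 6. Proof of Theorem D

Fix $a,c$ as in (1) and a bounded solution $r_*$.

No solution of (1) with random initial value has almost periodic distributions. Indeed, the averaged quantile $\rho\mapsto2\int_{1/4}^{3/4}F_\rho^{-1}(p)\,dp$ is weakly continuous and commutes with increasing affine maps. It would turn such a solution into an almost periodic deterministic one.

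**(a)** After a rotation, the first coordinate of $L$ is $\kappa t$ for a constant $\kappa$. Take

$$b_1=a(t)x_1+c(t)-\kappa,\qquad b_i=-x_i^3\quad(i\ge2).$$

The first coordinate solves (1), so there is no almost periodic law.

For $i\ge2$, let $M=\sup_{0\le u\le1}|L_{t+u}-L_t|$ and $Y_s=X_s^i-L_s^i+L^i_t$ for $s\in[t,t+1]$. Whenever $|Y|>2M$ we have $|Y|'\le-|Y|^3/8$. Hence $|X^i_{t+1}|\le3M+2$, whatever the value of $X_t^i$. So any solution with $X^1_0=r_*(0)$ is tight.

**(b)** We build a periodic family of hypersurfaces that the noise preserves, and confine the process along them.

Let $\Gamma$ be the boundary of a thin, smooth, $\mathbb Z^d$-periodic neighbourhood of the union of the edges of $\mathbb Z^d$. It is an oriented hypersurface, and it is connected because $d\ge3$. Choose a periodic collar $\Gamma\times(-\pi,\pi)\subset\mathbb R^d$ with coordinates $(m,\theta)$, so that a translation by $z\in\mathbb Z^d$ acts as $(m,\theta)\mapsto(m+z,\theta)$.

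*A confining field on $\Gamma$.* For functions on $\Gamma$ put

$$\mathcal A\chi=\sum_z\nu(\{z\})\big(\chi(\cdot-z)-\chi\big).$$

Choose $0\le\chi\in C_c^\infty(\Gamma)$ such that the translates of $\{\chi>0\}$ cover $\Gamma$. The function $\mathcal A\chi$ has compact support and integral zero. Since $\Gamma$ is connected and oriented, $\mathcal A\chi=\operatorname{div}w$ for a smooth compactly supported tangent field $w$. Set

$$\rho=\sum_{k\in\mathbb Z^d}e^{-|k|}\chi(\cdot-k),\qquad v=\frac1\rho\sum_{k\in\mathbb Z^d}e^{-|k|}w(\cdot-k).$$

Then $\rho(m)$ is comparable to $e^{-|m|}$, the field $v$ is bounded with all its derivatives, and $\operatorname{div}(\rho v)=\mathcal A\rho$.

Consider the process on $\Gamma$ that flows along $v$ and jumps with $L$. Its semigroup $R_t$ preserves $C_b^1$. Integration by parts gives $\frac d{dt}\int(R_tf)\rho=0$ for $f\in C_b^1$. So the normalized $\rho$ is a stationary probability density.

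*The drift.* Choose $\kappa\in C_c^\infty(-\frac\pi2,\frac\pi2)$ equal to $1$ on the range of $\arctan r_*$. Choose $\zeta\in C_c^\infty(-\pi,\pi)$ equal to $1$ on $[-\frac\pi2,\frac\pi2]$. Let $b=0$ outside the collar, and in collar coordinates let

$$b(t,m,\theta)=\Big(\kappa(\theta)v(m),\ \ \zeta(\theta)\big(a(t)\sin\theta\cos\theta+c(t)\cos^2\theta\big)\Big).$$

The open set $O=\{|\theta|<\pi/2\}$ and its complement are invariant. In $O$, the quantity $\tan\theta$ solves (1). Taking $\theta_t=\arctan r_*(t)$ and $m_t$ stationary gives a tight entire law.

*No almost periodic law exists.* Outside $O$, every drift in the hull is $\mathbb Z^d$-periodic, so every point there is escaping. By (9), which uses only that $S$ spans, all tight laws of all equations in the hull are carried by $O$.

Suppose $\mu$ were an almost periodic law. Every measure in the closure of $\{\mu_t\}$ is the time-zero value of a tight entire law of an equation in the hull, so it is carried by $O$. Push-forward under $\tan\theta$ is weakly continuous on such measures. Then $\tan\theta_t$ would be a solution of (1) with almost periodic distributions, which is impossible. ∎
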